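\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\K}{\mathbb K}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Test}{\operatorname{Test}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\title{Constant-Query PCPs of Length $\varepsilon n\log n$\\
for Circuit-SAT via Sketched Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}\footnotesize
``I have made this longer than usual\\
because I have not had time to make it shorter.''\\[0.3em]
--- Blaise Pascal (1656)
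\end{flushright}

\begin{abstract}
Gay and Jeronimo recently gave constant-query PCPs of length $O(n\log n)$ for
circuits of size $n$. We show that $n\log n$ is not a threshold. For every
$\varepsilon>0$, Circuit-SAT has a three-query PCP with perfect completeness, a
constant soundness gap and length at most $\varepsilon n\log n$ bits. For soundness
error $1/2$ we prove a polynomial trade-off: $O(q)$ queries suffice for length
$O(n+n\log n/q^{c})$, where $c>0$ is an absolute constant. The case $q=1$ is the
theorem of Gay and Jeronimo, and every unbounded $q$ gives length $o(n\log n)$.

Both constructions compare the routing of the wires directly with the proof, which
leaves only sparse errors. A short linear sketch then excludes those errors. For the
trade-off we construct sketches that are compatible with multiplication by arbitrary
public masks, so that the routing need not be written down.
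\end{abstract}

\section{Introduction}

How short can a probabilistically checkable proof be? After the PCP theorem
\cite{AS98,ALMSS98}, the length of constant-query PCPs for circuits of size $n$ fell to
$n^{1+\varepsilon}$ \cite{PS94} and then to $n\operatorname{polylog}n$
\cite{BS08,Din07}. Gay and Jeronimo \cite{GJ26} have now reached $O(n\log n)$ bits,
which is of the order of the description of the circuit. Their proof encodes a routing
of the wires along paths of logarithmic length. It does not become shorter if we accept
a smaller soundness gap or allow more queries.

We show that either concession buys an unbounded factor in length. All verifiers below
are nonadaptive, run in polynomial time, have perfect completeness and use $O(\log n)$
random bits. Accepting proofs are computable in polynomial time from a satisfying
assignment.

\begin{theorem*}[Restated as Theorem~\ref{thm:three}]
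There is $\gamma_0>0$ such that, for $1/\log n\le\gamma\le\gamma_0$, Circuit-SAT has a
PCP with three bit queries, soundness error at most $1-\gamma$, and length
$O(n\log n/\log\log(1/\gamma))$ bits.
\end{theorem*}

The implied constant is absolute. Hence for every $\varepsilon>0$ some constant gap
gives length at most $\varepsilon n\log n$ for all large $n$. Repeating this verifier
$q$ times saves only a factor $\log\log q$ at soundness error $1/2$. Our second theorem
saves a power of $q$.

\begin{theorem*}[Restated as Theorem~\ref{thm:tradeoff}]
There is $c>0$ such that, for every $q\ge1$, Circuit-SAT has a PCP with $O(q)$ bit
queries, soundness error at most $1/2$, and length $O(n+n\log n/q^c)$ bits.
\end{theorem*}

\subsection{Routing and sketches}

A routing has about $n\log n$ switch settings. The verifier knows them all, but in
\cite{GJ26} each one also costs a constant number of proof bits.

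\begin{center}\itshape
Must a PCP pay for every switch through which the wires pass?
\end{center}

\noindent A verifier can follow a wire through a switch of any degree by reading two
symbols. Such checks show that few switches are wrong, but not that none is. To close
this gap it suffices to certify a \emph{sketch} of the error pattern, that is, its
syndrome in a code of high rate and positive distance. The difficulty is that the error
pattern depends on the switch settings, and these have no structure.

\subsection{Overview of the proof}

\paragraph{Two-sided systems.}
We work with functions on a finite group, constrained by left convolutions, right
convolutions and pointwise equations. A two-sided form of the fibre certificate of
\cite{GJ26} checks such a system with constant length overhead.

\paragraph{Three queries.}
Routing on a graph of degree $d$ takes $O(n\log n/\log d)$ symbols, but an encoded
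switch is a dense $d\times d$ matrix. We certify only sums of exponentially many
switches. Such a sum is a matrix with $d$ rows and so many columns that most columns
repeat. It can therefore be evaluated with constant work per column.

\paragraph{The trade-off.}
Here the proof holds only an iterated sketch of the routing. The duals of the chamber
codes of \cite{GJ26} give sketches compatible with masks that are themselves codewords.
Such masks have very low rate. We recover arbitrary masks by embedding many independent
products in one matrix product. Each round halves the system and multiplies the query
complexity by a constant.

\subsection{Related work}

\paragraph{Short PCPs.}
Routing entered PCPs with \cite{PS94}. Ben-Sasson, Kaplan, Kopparty and Meir
\cite{BKKM16} obtained linear length with $n^{\varepsilon}$ queries, using routing
networks of large degree. The codes we use are those of \cite{GJ26}, which build on
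sheaves of Li, Li, Han and Liu. Li \cite{Li26} independently constructed good locally
testable codes with multiplication.

\paragraph{Borrowed tools.}
Recursion on syndromes goes back to Spielman \cite{Spi96}. Our passage between two
sketches of one word is a form of the code switching of Ron-Zewi and Rothblum
\cite{RR20}, with left and right multiplication commuting as in \cite{DELLM22,PK22}.
Grouping equal columns is the mailman algorithm \cite{LZ09}. The code of
Section~\ref{sec:three} places a Gallager code \cite{Gal63} inside an expander code
\cite{SS96}. The use of progression-free sets to embed independent products is due to
Ruzsa and Szemer\'edi \cite{RS78} and Coppersmith and Winograd \cite{CW90}.

\subsection{Discussion and open problems}

We do not obtain linear length with a constant number of queries. Nor do we obtain
$o(n\log n)$ when the number of queries and the soundness error are both fixed: one of
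them depends on the factor saved. The exponent $c$ is very small. It would be
interesting to reach length $O(n\log n/q)$ for $q\le\log n$, and to replace
$\log\log(1/\gamma)$ by $\log(1/\gamma)$.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:core} and~\ref{sec:bundles}
certify systems and express a circuit as a system. Section~\ref{sec:three} proves the
three-query theorem, and Sections~\ref{sec:sketch}--\ref{sec:tradeoff} prove the
trade-off.

\section{Preliminaries}\label{sec:prelim}

\subsection{Planes, Operators and Systems}

Let $\K$ be a finite field of characteristic two and $G$ a group of order $N$. A
\emph{plane} is a function $G\to\K$, identified with an element of $\K[G]$.
Juxtaposition denotes convolution and $\odot$ the pointwise product. The \emph{weight}
$\wt(x)$ of a tuple of planes is the fraction of $g\in G$ at which some plane is nonzero.
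A tuple is \emph{$\varepsilon$-sparse} if each of its planes has weight at most
$\varepsilon$.

A \emph{left operator} has the form $y_u=\sum_za_{uz}x_z$, and a \emph{right operator}
the form $y_u=\sum_zx_za_{uz}$, with $a_{uz}\in\K[G]$. Its size is the total number of
monomials in the $a_{uz}$. A left and a right operator commute when they act on different
indices of an array. Put $\iota(x)(g)=x(g^{-1})$. The \emph{opposite} of a right operator
$A$ is the left operator $A^{\op}=\iota A\iota$.

A \emph{system} has planes $x_z$ as variables, and constraints of three kinds:
\[
 \text{left: }\sum_za_zx_z=0,\qquad
 \text{right: }\sum_zx_za_z=0,\qquad
 \text{pointwise: }\sum_zm_z\odot x_z+e\,x_{z'}\odot x_{z''}=m_0 .
\]
Here $e\in\{0,1\}$, and the \emph{masks} $m_z,m_0$ are known planes. A pointwise
constraint with $e=0$ and $m_0=0$ is a \emph{mask constraint}. A system is \emph{linear}
if all its pointwise constraints are mask constraints. Its \emph{volume} is the number of
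variables plus the number of pointwise constraints. Its \emph{size} is the number of
variables plus the number of terms, where a term is a monomial of some $a_z$ or a summand
of a pointwise constraint. Linear systems are \emph{parallel} if they differ only in
their masks. Zero masks are allowed.

\subsection{Codes and Expanders}

The construction of \cite{GJ26} depends on a parameter $h$, which may be any
sufficiently large multiple of four. We fix $h$ in Section~\ref{sec:halving}. Constants
may depend on $h$ unless we say otherwise. The following is the code theorem of that
paper in our notation.

\begin{theorem}[{\cite[\S12]{GJ26}}]\label{thm:codes}
There are a field $\K$ and constants $b,k_0,w,\Delta>0$ with the following property. Let
$G=\mathrm{SL}_2(\mathbb F_{2^r})$ with $r\in2k_0\mathbb N$ sufficiently large. In time
polynomial in $N$ one can compute right operators $H_1,H_2$ of size at most $w$ on
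$b$-tuples of planes, with kernels $C_1,C_2$, and a tuple $\eta\in C_1$, such that:
\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item nonzero elements of $C_i$ have weight at least $\Delta$;
\item for every $x$ there is $x'\in C_i$ with $\wt(x-x')\le w\cdot\wt(H_ix)$;
\item $x\odot y\in C_2$ for all $x,y\in C_1$;
\item $\eta_1$ is the unit of $\K[G]$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.13]{Mor94}, \cite[Theorem~1.4]{DN23}}]\label{thm:paths}
There are absolute constants $u_0$ and $\alpha_0>0$ with the following property. Let
$u\ge u_0$, $d=2^u+1$, $r\in2u\mathbb N$ and $r\ge4u$. Then
$G=\mathrm{SL}_2(\mathbb F_{2^r})$ has a set $T$ of $d$ involutions such that the graph
with edges $\{g,tg\}$, $t\in T$, is simple, with nontrivial eigenvalues at most
$2\sqrt d$ in absolute value. Any
\[
 L:=\lfloor\alpha_0Nd\log d/\log N\rfloor
\]
disjoint pairs of vertices can be joined by edge-disjoint paths. The set $T$ and the
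paths are computable in deterministic polynomial time.
\end{theorem}

Routing with this capacity was first achieved deterministically by Alon and Capalbo
\cite{AC07}. Call $G$ \emph{admissible} if $r\in2uk_0\mathbb N$ is sufficiently large.
Consecutive admissible orders have ratio $d^{O(1)}$. As in \cite{GJ26}, circuits consist
of input and NAND gates, and the size $n$ counts gates and wires.

\section{Certifying Two-Sided Systems}\label{sec:core}

We extend the fibre certificate of \cite[\S3]{GJ26} so that left and right constraints
need no witnesses of their own.

\begin{theorem}\label{thm:core}
There is a constant $K_0$ with the following property. Given a system of volume $\nu$ and
size $s$, one can compute predicates $\Test_g$, $g\in G$, on proofs of $b^2\nu$ planes.
The proof contains a plane $\hat x_z$ for each variable, each predicate reads $O(s)$
symbols, and:
\begin{itemize}[nosep]
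\item[\textnormal{(C)}] Every solution $x$ extends in polynomial time to a proof with
$\hat x=x$ that passes every $\Test_g$.
\item[\textnormal{(S)}] If at most a fraction $\varepsilon\le1/(K_0s)$ of the predicates
fail, there is a solution $x$ such that $x-\hat x$ is $K_0\varepsilon$-sparse.
\end{itemize}
\end{theorem}

\subsection{The Tests}

The codes $C_1,C_2$ are left submodules. The code
$C^{\op}=\iota(C_1)=\ker H_1^{\op}$ is a right submodule with the same distance, and it
contains $\eta^{\op}=\iota(\eta)$. Put $\Enc(x)=(x\eta_j)_{j\in[b]}\in C_1$.

The proof has a $b\times b$ array of planes $W^z$ for each variable, and an array $U^\mu$
for each pointwise constraint $\mu$. Put $\hat x_z=W^z_{11}$. With $\mathbf 1$ the
all-ones plane, define
\[
 p^\mu(W)=\sum_z\Enc(m_z)\odot W^z_{1\bullet}
 +e\,W^{z'}_{1\bullet}\odot W^{z''}_{1\bullet}-\Enc(m_0)\odot\Enc(\mathbf 1).
\]
Its first plane is the residual of $\mu$ at $\hat x$. The predicate $\Test_g$ checks the
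following equations at position $g$.
\begin{enumerate}[label=(T\arabic*),nosep]
\item $H_1$ kills each row of each $W^z$, $H_2$ kills each row of each $U^\mu$, and
$H_1^{\op}$ kills all their columns.
\item $\sum_za_zW^z_{1\bullet}=0$ for each left constraint, and
$\sum_zW^z_{\bullet1}a_z=0$ for each right constraint.
\item $U^\mu_{1\bullet}=p^\mu(W)$ and $U^\mu_{\bullet1}=0$ for each pointwise constraint.
\end{enumerate}

\subsection{Completeness and Soundness}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
\emph{Completeness.} Take $W^z_{ij}=\eta^{\op}_ix_z\eta_j$ and
$U^\mu_{ij}=\eta^{\op}_ip^\mu(W)_j$. The submodule properties and
Theorem~\ref{thm:codes}(iii) give (T1). Associativity gives (T2). Finally, (T3) holds
because $\eta_1^{\op}$ is the unit and $p^\mu(W)_1=0$.

\emph{Soundness.} Replace every row by a codeword using Theorem~\ref{thm:codes}(ii). Each
array changes at no more than a fraction $bw\varepsilon$ of the positions. Afterwards
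each tuple of equations in (T1)--(T3) has a residual of weight $O(s\varepsilon)$, which
is less than $\Delta$ when $K_0$ is large.

Apply one equation of $H_1^{\op}$ to all columns of an array. The result is a left
combination of its rows, so it lies in $C_1$ or $C_2$ and must vanish. Thus all columns
lie in $C^{\op}$. The residuals in (T2) now lie in $C_1$ and $C^{\op}$, and those in (T3)
lie in $C_2$ and $C^{\op}$. They all vanish. Their first planes say that the corrected
planes $W^z_{11}$ solve the system.
\end{proof}

\section{Routing the Wires in Bundles}\label{sec:bundles}

\begin{theorem}\label{thm:bundles}
Let $G$ be admissible and $J\ge1$. For a circuit of size $n$, put $P=\lceil n/N\rceil$
and let $\Theta\ge12P+2n/(JL)$. One can compute a system $\cG$ of pointwise constraints,
with variables including $\tau_1,\dots,\tau_\Theta$, and $\Theta$ parallel linear systems
called \emph{bundles}. Bundle $\theta$ has the variable $\tau_\theta$ and $dJ$ variables
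of its own. Moreover:
\begin{enumerate}[label=\textnormal{(\arabic*)},nosep]
\item $\cG$ has volume $O(P+\Theta)$ and size $O(P(P+\Theta))$. A bundle has $dJ$ left
constraints with two terms each, and $dJ$ mask constraints on $d+1$ variables each.
\item The circuit is satisfiable if and only if $\cG$ and the bundles have a common
solution. A satisfying assignment gives one in polynomial time.
\item Each bundle has a set of disjoint pairs in $G$. A plane $\tau_\theta$ extends to a
solution of the bundle if and only if it is constant on each pair. Each symbol of the
extension is zero or a copy of a prescribed symbol of $\tau_\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Give the gates distinct places in $[P]\times G$. For $p\in[P]$ use three planes
$x_p,y_p,z_p$ with
\[
 z_p\odot z_p=z_p,\qquad z_p+x_p\odot y_p=\mathbf 1,
\]
and one further constraint that sets the output cell to one. The $x$- and $y$-cells of an
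input gate or an empty place are otherwise free.

For each gate, arrange in a path its $z$-cell and the input cells that read it. It remains
to enforce equality along the at most $2n$ \emph{links} of these paths. A cell has at most
one successor. Hence the links whose ends have the same position in $G$ are enforced by one
mask constraint per plane.

The other links form a multigraph on $G$ of maximum degree at most $6P$. Greedy colouring
splits it into at most $12P$ matchings. Cut these into pieces of at most $JL$ links, and
add empty pieces to obtain exactly $\Theta$ of them. For piece $\theta$, add a mask
constraint to $\cG$. It sets $\tau_\theta(g)$ to the value of the linked cell at position
$g$, or to zero if the piece has no end at $g$.

Split the piece into $J$ groups and route each group by Theorem~\ref{thm:paths}. For group
$a$ and $t\in T$, introduce a plane $f_{a,t}$ with the left constraint $f_{a,t}=tf_{a,t}$.
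Thus $f_{a,t}(g)$ is a label on the edge $\{g,tg\}$. One mask constraint for $(a,t)$
requires
\[
 f_{a,t}(g)=\begin{cases}
 f_{a,t'}(g)&\text{if a path of group $a$ passes $g$ along the edges $t$ and $t'$,}\\
 \tau_\theta(g)&\text{if a path of group $a$ ends at $g$ along the edge $t$,}\\
 0&\text{otherwise.}\end{cases}
\]
These constraints say that each path carries one value, equal to $\tau_\theta$ at both
ends, and that unused edges carry zero. All three assertions follow.
\end{proof}

\section{Three Queries}\label{sec:three}

\begin{theorem}\label{thm:three}
There is $\gamma_0>0$ such that, for $1/\log n\le\gamma\le\gamma_0$, Circuit-SAT has a PCP
with three bit queries, soundness error at most $1-\gamma$, and length
$O(n\log n/\log\log(1/\gamma))$ bits.
\end{theorem}

All implied constants in this section are independent of the degree $d$.

\subsection{A Code with Few Sparse Checks}

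Put $\kappa=|\K|^d$ and $\delta=1/(50\kappa^2)$. Let $m$ be least with
$(2/\sqrt d)^m\le\delta/2$, and put $k=d^m$. Then $\kappa\le k\le2^{O(d)}$. Let
$s_1,\dots,s_k$ list the products of $m$ elements of $T$, with multiplicity.

\begin{lemma}\label{lem:code}
There is a zero-one matrix $E$ with $k$ columns, at most $8k/\kappa$ rows and four ones per
column, with the following property. If a $k$-tuple of planes $x$ satisfies $Ex=0$,
$E(s_\theta x_\theta)_{\theta}=0$ and $\wt(x)<\delta^2/2$, then $x=0$. The matrix can be
found in time $2^{2^{O(d)}}$.
\end{lemma}

\begin{proof}
Take four blocks of $v=\lceil k/\kappa\rceil$ rows. In each column put a one in a uniformly
random row of each block. The support of a kernel vector with $j$ nonzero entries occupies
at most $j'=\lfloor j/2\rfloor$ rows of each block. For given columns and $j\le v$, this
has probability at most $\binom v{j'}(j'/v)^j\le(ej/v)^{j/2}$ in each block. Since
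\[
 \sum_{1\le j\le\delta k}(ek/j)^j(ej/v)^{2j}\le\sum_{j\ge1}(e^3/50)^j<1,
\]
some $E$ has no nonzero kernel vector with at most $\delta k$ nonzero entries. Exhaustive
search finds it.

Let $x\ne0$ satisfy both equations. Regard $x_\theta(g)$ as a label on the edge
$(g,s_\theta g)$ of a $k$-regular bipartite multigraph. Its normalized second singular
value is at most $\delta/2$. Let $S$ and $S'$ be the sets of left and right ends of the $Z$
nonzero edges. Then $\delta k\max\{|S|,|S'|\}\le Z\le k|S|$. By the expander mixing lemma,
\[
 \delta k\sqrt{|S||S'|}\le Z\le k|S||S'|/N+(\delta/2)k\sqrt{|S||S'|}.
\]
So $\sqrt{|S||S'|}\ge\delta N/2$ and $|S'|\le|S|/\delta$. This gives
$|S|\ge\delta^2N/2$.
\end{proof}

\begin{lemma}[\cite{LZ09}]\label{lem:mailman}
Multiplication by a fixed $d\times l$ matrix over $\K$ has a Boolean circuit of size
$O(l+d\kappa)$.
\end{lemma}

\begin{proof}
Add up the inputs whose columns are equal. Multiply each of the at most $\kappa$ sums by
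its column, and add the results.
\end{proof}

\subsection{The Verifier and Its Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $d=2^u+1$ be largest with $d\le\sqrt{\log(1/\gamma)}$. Taking $\gamma_0$ small makes
$d$ and $n$ large. Since $d\le\sqrt{\log\log n}$, every factor $2^{O(d)}$ is at most
$\log n$. In particular, $E$ can be found in polynomial time.

Let $N$ be the largest admissible order not exceeding $n\log n/(kd\log d)$. Then
$N\ge n\log n/2^{O(d)}\ge n$. Apply Theorem~\ref{thm:bundles} with $J=P=1$, and with
$\Theta$ the least multiple of $k$ that is at least $12+2n/L$. We have
\begin{equation}\label{eq:three}
 \Theta=2^{O(d)},\qquad \Theta dN=O(n\log n/\log d).
\end{equation}

Divide the bundles into batches of $k$, and index each batch by $\theta\in[k]$. Let
$\rho_{\theta,t}$ be the residual of mask constraint $t$ of bundle $\theta$. For each
variable $x$ of that bundle, introduce a variable $x^+$ and the left constraint
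$x^+=s_\theta x$. Then $s_\theta\rho_{\theta,t}$ is a mask expression $\rho^+_{\theta,t}$
in the new variables. Replace the mask constraints of the batch by
\begin{equation}\label{eq:sketched}
 \sum_\theta E_{i\theta}\rho_{\theta,t}=0,\qquad
 \sum_\theta E_{i\theta}\rho^+_{\theta,t}=0
 \qquad(i\text{ a row of }E,\ t\in T).
\end{equation}
Together with $\cG$ and the left constraints, this gives a system of volume $O(\Theta d)$
and size $O(\Theta d^2)$. Apply Theorem~\ref{thm:core} to it. Let $Q_g$ be the conjunction
of $\Test_g$ and the equations $\rho_{\theta,t}(g)=0$ for all bundles, evaluated on the
planes $\hat x$.

We claim that $Q_g$ has a Boolean circuit of size $O(\Theta d)$. Each equation
$\rho_{\theta,t}(g)=0$ involves at most two symbols. The only other parts that need
comment are the expressions $p^\mu$ in (T3) for the constraints \eqref{eq:sketched}. Fix a
row $i$ with $l_i$ ones, one of the two families in \eqref{eq:sketched}, and one of the $b$
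planes of $p^\mu$. The $d$ expressions for $t\in T$ multiply the same $(d+1)l_i$ symbols by
a known matrix with $d$ rows. By Lemma~\ref{lem:mailman}, a batch costs
\[
 O\Big(\sum_i(dl_i+d\kappa)\Big)=O\big(4dk+d\kappa\cdot8k/\kappa\big)=O(dk).
\]
This proves the claim.

For each $g$, append the gate values of this circuit to the proof. The verifier chooses a
random $g$ and checks either a random gate or the output. It reads at most three bits. By
\eqref{eq:three}, the length is $O(n\log n/\log\log(1/\gamma))$.

\emph{Completeness.} A common solution of $\cG$ and the bundles has all
$\rho_{\theta,t}=0$. It therefore extends to a proof that satisfies every $Q_g$.

\emph{Soundness.} Suppose that at most a fraction $\varepsilon$ of the $Q_g$ fail, where
$\varepsilon=2^{-Cd}$ and $C$ is a large constant. Theorem~\ref{thm:core} gives a solution
$x$ with $x-\hat x$ being $K_0\varepsilon$-sparse. In each batch, the tuple
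$(\rho_{\theta,t})_\theta$ evaluated at $x$ has weight at most
$\varepsilon+k(d+1)K_0\varepsilon<\delta^2/2$. It vanishes by \eqref{eq:sketched} and
Lemma~\ref{lem:code}. Hence $x$ solves all bundles, and the circuit is satisfiable.

For an unsatisfiable circuit, more than a fraction $\varepsilon$ of the $Q_g$ thus fail,
and each failure violates a gate check or the output check. Sampling with unbiased bits
loses a constant factor. The rejection probability is therefore
$\Omega(\varepsilon/(\Theta d))=2^{-O(d)}$, which exceeds $2^{-d^2}\ge\gamma$.
\end{proof}

\section{Multiplicative Sketches from Chamber Codes}\label{sec:sketch}

We now construct operators of small rank that detect sparse words and commute, in a
suitable sense, with multiplication by a code of masks.

\begin{theorem}\label{thm:sketch}
There is a constant $c_1$, independent of $h$, such that $\log b\le c_1h$ and the following
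holds for some $\delta=\delta(h)>0$. For admissible $G$ one can compute right operators
$A,A'$ from $b$ planes to at most $c_12^{-h}b$ planes, and right operators $D,D'$, all of
size at most $1/\delta$. One can also compute a space $M$ of $b$-tuples and a set
$\Phi\subseteq[b]$ with $|\Phi|\ge b/4$. They satisfy:
\begin{enumerate}[label=\textnormal{(\arabic*)},nosep]
\item If $Ax=0$ and $\wt(x)\le\delta$, then $x=0$. The same holds for $A'$.
\item $DA=0$. If $D\sigma=0$ and $\wt(\sigma)\le\delta$, then $\sigma=Ax$ for some $x$ with
$\wt(x)\le\wt(\sigma)/\delta$. The same holds for $A',D'$.
\item For $m\in M$ there is a matrix $\Lambda_m$ of masks, acting pointwise, such that
$A(m\odot x)=\Lambda_m(A'x)$ for all $x$.
\item For $\beta\in\Phi$, every plane equals $m_\beta$ for some $m\in M$.
\end{enumerate}
\end{theorem}

\subsection{The Arithmetic Input}

We recall what we need from \cite{GJ26}. For $i\in[6]$ put
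\[
 n_i=2^{2h(64+i)}+1,\qquad e_i=\frac{n_i-2}{2^h+1},\qquad N_*=\prod_in_i.
\]
The \emph{chambers} of a six-dimensional cubical complex are its top cells, and the
\emph{panels} are its five-dimensional cells. Write $\St(f)$ for the set of chambers
containing a cell $f$.

A \emph{chamber sheaf} $\cF$ assigns to each cell a space $\cF_f\le\K^{\St(f)}$, compatibly
with restriction, and with $\cF_f=\K$ on chambers. Its code consists of the functions on
chambers that restrict into every $\cF_f$. Its $j$-cochains assign an element of $\cF_f$ to
each $j$-cell, and the coboundary $\partial$ sums restrictions. A one-cochain is
\emph{locally minimal} if adding the coboundary of a cochain supported on one vertex never
decreases its support.

\begin{theorem}[{\cite[\S\S7--9 and \S11.3]{GJ26}}]\label{thm:input}
There is a fixed complex $X_0$ with $b\le3N_*$ chambers. For admissible $G$, one can compute
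a cover $X\to X_0$ with deck group $G$, whose chambers are identified with $[b]\times G$,
such that:
\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item In $X$ and $X_0$, the set $\St(v)$ at a vertex is a grid $\prod_i[n_i]$. The cells
through $v$ correspond to fixing coordinates, so its panels are the axis-parallel lines.
\item For $0\le a\le2^h+1$ there are sheaves $\cF^a$ on $X$, pulled back from $X_0$, with
$\cF^a_f\odot\cF^{a'}_f\subseteq\cF^{a+a'}_f$. They have \emph{tensor charts}: at each vertex
$v$ there are a nowhere-zero function on $\St(v)$ and codes $B_i\le\K^{n_i}$ such that, for
every $f\ni v$, the space $\cF^a_f$ is this function times the tensor product of the $B_i$
over the free coordinates of $f$. Here $B_i$ evaluates binary forms of degree $ae_i$ at
$n_i$ distinct projective points.
\item Let a chamber sheaf on $X$ have tensor charts with arbitrary factors $B_i$ of relative
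distance at least $2^{-h-1}$. Then its code has relative distance $\Omega(1)$, and every
nonzero locally minimal one-cocycle has support $\Omega(N)$.
\item For $a_0=280\cdot2^{20}$, the code of $\cF^{a_0}$ contains a word whose plane over
some chamber $\beta_0$ of $X_0$ is the unit of $\K[G]$.
\end{enumerate}
\end{theorem}

The bound on $b$ holds because $X_0$ has at most $3\cdot2^6$ vertices \cite[\S9.1]{GJ26}.
For (iii), the hypothesis of \cite[\S8]{GJ26} is $\lambda<\alpha$. Here
$\lambda\le2^{1-65h}$, and factor distance $2^{-h-1}$ gives $\alpha\ge2^{-22h-2}/144$. The
word in (iv) is the word $F$ of \cite[\S11.3]{GJ26}, before its grade is padded. A cover
for which it exists is found by the search of \cite[\S12.1]{GJ26}.

\subsection{Syndromes}

Let $a\in\{2a_0,4a_0\}$. For each panel $p$ of $X_0$, choose a basis of $\cF^a_p$ and use
it on all lifts of $p$. Let $A_ax$ list the inner products of $x|_{\St(p)}$ with these basis
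vectors, over all panels $p$ of $X$. This map commutes with the left action of $G$ and is
local, so it is a right operator of bounded size. The complex $X_0$ has $2b/n_i$ panels with
free coordinate $i$. Thus the number of output planes is
\[
 \sum_i\frac{2b}{n_i}(ae_i+1)\le12(a+1)2^{-h}b .
\]

\begin{lemma}\label{lem:syndrome}
The operator $A_a$ satisfies (1) and (2) of Theorem~\ref{thm:sketch}, for a suitable right
operator $D_a$ of bounded size.
\end{lemma}

\begin{proof}
Let $\cK_f$ consist of the functions on $\St(f)$ that are orthogonal to $\cF^a_p$ on every
panel $p$ containing $f$. A tensor code is characterized by its lines. Hence $\cK$ has tensor
charts with the reciprocal multipliers and the factors $B_i^\perp$. These factors are MDS, of
relative distance $(ae_i+2)/n_i\ge2^{-h-1}$. The code of $\cK$ is $\ker A_a$, so
Theorem~\ref{thm:input}(iii) gives (1).

Let $D_a\sigma=0$ express the following condition: at every vertex $v$, the entries of
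$\sigma$ on the panels through $v$ are the syndrome of some $x_v\in\K^{\St(v)}$. These linear
conditions are local and $G$-invariant. They define a right operator with $D_aA_a=0$.

Suppose $D_a\sigma=0$, and choose $x_v=0$ whenever the entries at $v$ vanish. For an edge
$f$ with ends $v,v'$, put $y_f=(x_v+x_{v'})|_{\St(f)}$. Both summands have the same syndrome
on panels containing $f$, so $y_f\in\cK_f$. On a square every vertex contributes twice, so
$y$ is a one-cocycle of $\cK$. Its support is $O(\wt(\sigma)N)$.

If $\wt(\sigma)$ is small, then by Theorem~\ref{thm:input}(iii) we can decrease this support
by single-vertex corrections until it is empty. So $y=\partial x'$ for a zero-cochain $x'$ of
$\cK$ with support $O(\wt(\sigma)N)$. The functions $x_v+x'_v$ agree along edges. The
vertices of a chamber are connected by its edges, so these functions glue to a function $x$
on chambers. It satisfies $A_ax=\sigma$ and $\wt(x)=O(\wt(\sigma))$.
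\end{proof}

\subsection{Many Free Planes}

\begin{lemma}\label{lem:free}
For at least $b/4$ chambers $\beta$ of $X_0$, every plane occurs over $\beta$ in the code of
$\cF^{2a_0}$.
\end{lemma}

\begin{proof}
Let $I_\beta\le\K^G$ be the space of planes over $\beta$ in the code of $\cF^{a_0}$. It is
invariant under left translation. Put $r_\beta=\dim I_\beta$, so that $r_{\beta_0}=N$.

Let $p$ be a panel of $X_0$ with free coordinate $i$, and let $\beta\in\St(p)$. Choose
$r_\beta$ codewords and $r_\beta$ lifts of $p$ whose values over $\beta$ form an invertible
matrix. On each lift a codeword is given by a binary form of degree $a_0e_i$. The determinant
of the resulting matrix of forms is nonzero and has degree at most $a_0e_iN$. At the point of
$\beta'\in\St(p)$ the matrix has rank at most $r_{\beta'}$, so the determinant vanishes there
to order at least $r_\beta-r_{\beta'}$. It follows that
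\[
 \#\{\beta'\in\St(p):r_{\beta'}<r_\beta-N/13\}\le13a_0e_i\le13a_02^{-h}n_i .
\]
Start at $\beta_0$ in the grid of one of its vertices, and apply this bound to the six
coordinates in turn. For large $h$ we obtain at least
$(1-13a_02^{-h})^6N_*\ge b/4$ chambers with $r_\beta\ge7N/13$.

For such $\beta$, the pointwise products of two elements of $I_\beta$ span $\K^G$. Otherwise
some $y\ne0$ is orthogonal to all of them. Let $S$ be its support. Then $I_\beta|_S$ is
totally isotropic for the nondegenerate form $\sum_{g\in S}y(g)x(g)x'(g)$, so its dimension is
at most $|S|/2$. But by averaging, some translate of an information set of $I_\beta$ meets $S$
in at least $7|S|/13$ points. This is a contradiction. Multiplicativity of the sheaves
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Take $A=A_{2a_0}$ and $A'=A_{4a_0}$, and let $M$ be the code of $\cF^{2a_0}$.
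Lemmas~\ref{lem:syndrome} and~\ref{lem:free} give (1), (2) and (4). For $m\in M$ and
$\varphi\in\cF^{2a_0}_p$, we have
$\langle\varphi,m\odot x\rangle=\langle\varphi\odot m,x\rangle$ on $\St(p)$. Since
$\varphi\odot m\in\cF^{4a_0}_p$, expanding it in the chosen basis gives (3).
\end{proof}

\section{Halving a Family of Systems}\label{sec:halving}

\begin{theorem}\label{thm:halving}
For a suitable $h$ there are constants $R\ge24$ and $K$ with the following property. Given
$R$ parallel linear systems of volume $\nu$ and size $s$, one can compute a linear system
$\cS'$ and a linear map $\Pi$ from their joint assignments to assignments of $\cS'$, such
that:
\begin{enumerate}[label=\textnormal{(\arabic*)},nosep]
\item $\cS'$ has volume at most $R\nu/2$ and size at most $Ks$. Changing the masks of the
given systems changes only the masks of $\cS'$.
\item $\Pi$ sends solutions to solutions. The values of $\Pi x$ at $g$ depend on the values
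of $x$ at no more than $K$ positions.
\item For $\varepsilon\le1/(Ks)$, every $\varepsilon$-sparse solution of $\cS'$ equals
$\Pi x$ for a $K\varepsilon$-sparse solution $x$.
\item For each variable $z$, some planes of $\Pi x$ are obtained from the $R$ copies of $x_z$
by a left operator of size at most $K$. This operator kills no nonzero $(1/K)$-sparse tuple.
\end{enumerate}
\end{theorem}

\subsection{Independent Products in a Matrix Product}

Put $t=\lceil b/4\rceil$ and identify $\mathbb Z_t$ with a subset of $\Phi$. By Behrend's
theorem \cite{Beh46}, there is a set $S$ of integers in $[0,t/2)$ with no nontrivial
three-term progression and with $|S|\ge t\,2^{-O(\sqrt{\log t})}$. Let
\[
 \cT=\{(i,i+e,i+2e):i\in\mathbb Z_t,\ e\in S\}\subseteq\mathbb Z_t^3 .
\]
We write its triples as $(i,j,\beta)$. Any two coordinates determine a triple. Put
$R=b|\cT|=bt|S|$, and index the given systems by $(\alpha,\omega)\in[b]\times\cT$.

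For each variable $z$, arrange its copies in an array indexed by
$[b]\times\mathbb Z_t\times[b]$:
\[
 Y_z(\alpha,j,\beta)=\begin{cases}
 x_{z,\alpha,\omega}&\text{if }\omega=(i,j,\beta)\in\cT\text{ for some }i,\\
 0&\text{otherwise.}\end{cases}
\]
Let $\mu$ be a mask constraint, with masks $m_{z,\alpha,\omega}$. For
$\omega=(i,j,\beta)\in\cT$, use Theorem~\ref{thm:sketch}(4) to choose
$X^\mu_{z,\alpha,i,j}\in M$ whose plane $\beta$ is $m_{z,\alpha,\omega}$. Put
$X^\mu_{z,\alpha,i,j}=0$ if $(i,j)$ belongs to no triple. Define
\begin{equation}\label{eq:Z}
 Z_\mu(\alpha,i,\bullet)=\sum_{z,j}X^\mu_{z,\alpha,i,j}\odot Y_z(\alpha,j,\bullet).
\end{equation}

\begin{lemma}\label{lem:embed}
If $\omega=(i,j,\beta)\in\cT$, then $Z_\mu(\alpha,i,\beta)$ is the residual of $\mu$ in
system $(\alpha,\omega)$.
\end{lemma}

\begin{proof}
Write $j=i+e$. An index $j'$ contributes to this plane only if $j'-i=e'$ and $\beta-j'=e''$
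for some $e',e''\in S$. Then $e'+e''\equiv2e\pmod t$. Both sides lie in $[0,t)$, so they are
equal. This forces $e'=e$, and hence $j'=j$.
\end{proof}

\subsection{The Sketched System}

Let $A$ and $A'$ act on the last index of these arrays. Let the left operator $B=A^{\op}$ act
on the first index. It also satisfies Theorem~\ref{thm:sketch}(1). The map $\Pi$ outputs
\[
 a_z=A'Y_z,\quad c_z=BY_z,\quad u_z=BA'Y_z,\qquad
 a_\mu=AZ_\mu,\quad c_\mu=BZ_\mu,\quad u_\mu=BAZ_\mu .
\]
The planes of these arrays are the variables of $\cS'$. Its constraints are as follows.
\begin{enumerate}[label=(H\arabic*),nosep]
\item $D'a_z=0$ and $Da_\mu=0$.
\item $u_z=Ba_z$, $u_z=A'c_z$, $u_\mu=Ba_\mu$ and $u_\mu=Ac_\mu$.
\item $c_z(\bullet,j,\beta)=0$ if $(j,\beta)$ belongs to no triple, and
$c_\mu(\bullet,i,\beta)=0$ if $(i,\beta)$ belongs to a triple.
\item Each given left constraint holds plane by plane on the arrays $a_z$. Each given right
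constraint holds plane by plane on the arrays $c_z$.
\item $a_\mu(\alpha,i,\bullet)=\sum_{z,j}\Lambda_{X^\mu_{z,\alpha,i,j}}
\big(a_z(\alpha,j,\bullet)\big)$.
\end{enumerate}
Each equation in (H1)--(H4) is a left or a right constraint. Only (H5) uses masks.

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Put $\rho=c_12^{-h}\le1$. Each $z$ or $\mu$ contributes at most $3\rho tb^2$ variables, and
each $\mu$ contributes at most $\rho tb^2$ mask constraints. The volume is therefore at most
\[
 4\rho tb^2\nu=\frac{4\rho b}{|S|}\,R\nu\le2^{-h+O(\sqrt h)}R\nu ,
\]
where the implied constant is independent of $h$. We fix $h$ so that this is at most
$R\nu/2$. The rest of (1) and the locality in (2) are immediate from the definitions. For
(4), take the planes of $c_z$.

\emph{Completeness.} Let $x$ be a solution. Theorem~\ref{thm:sketch}(2) gives (H1).
Commutation of left and right operators gives (H2) and (H4). Lemma~\ref{lem:embed} gives
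(H3), and Theorem~\ref{thm:sketch}(3) gives (H5).

\emph{Soundness.} Take an $\varepsilon$-sparse solution of $\cS'$. By (H1) and
Theorem~\ref{thm:sketch}(2), there are $O(\varepsilon)$-sparse arrays $Y_z,Z_\mu$ with
$a_z=A'Y_z$ and $a_\mu=AZ_\mu$. Every array considered below is $O(s\varepsilon)$-sparse. For
large $K$, such an array is zero as soon as $A$, $A'$ or $B$ kills it.

By (H2), $A'(c_z-BY_z)=u_z-Ba_z=0$. Hence $c_z=BY_z$, and likewise $c_\mu=BZ_\mu$. By (H3),
$Y_z$ vanishes outside the triples, so it is the arrangement of an $O(\varepsilon)$-sparse
assignment $x$. Also by (H3), $Z_\mu$ vanishes on the triples.

By (H4), $A'$ kills the residual of each left constraint on the $Y_z$, and $B$ kills the
residual of each right constraint. So $x$ satisfies both kinds. By (H5) and
Theorem~\ref{thm:sketch}(3), $A$ kills the difference of the two sides of \eqref{eq:Z}. So
\eqref{eq:Z} holds, and Lemma~\ref{lem:embed} shows that $x$ satisfies the mask constraints.
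Finally, the given solution of $\cS'$ equals $\Pi x$.
\end{proof}

\section{The Query--Length Trade-off}\label{sec:tradeoff}

\begin{theorem}\label{thm:tradeoff}
There is $c>0$ such that, for every $q\ge1$, Circuit-SAT has a PCP with $O(q)$ bit queries,
soundness error at most $1/2$, and length $O(n+n\log n/q^c)$ bits.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Let $J=2^\ell$ with $2\le J\le\log n$. We construct a PCP of
length $O(n\log n/J)$ with $J^{O(1)}$ queries. The theorem then follows by taking $J$ within a
factor two of $\min\{q^c,\log n\}$.

\emph{The system.} Fix $d=2^{u_0}+1$ and put $\Theta=R^\ell=J^{O(1)}$. Let $N$ be the least
admissible order with $N\ge Cn\log n/(\Theta J)$, where $C$ is a large constant. Then
\[
 \Theta N=O(n\log n/J),\qquad P\le1+\Theta/C,\qquad 2n/(JL)\le\Theta/4 .
\]
So Theorem~\ref{thm:bundles} applies. It gives $\cG$ and $\Theta$ parallel bundles, each of
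volume and size $O(J)$.

Apply Theorem~\ref{thm:halving} to the bundles in groups of $R$. The resulting systems are
again parallel, so we can repeat. After $\ell$ rounds one system $\cS^*$ remains. It has
volume $O(\Theta J/2^\ell)=O(\Theta)$ and size $J^{O(1)}$. Write $y$ for its variables and
$\Pi$ for the composite map. Iterating (3) and (4) of Theorem~\ref{thm:halving} gives a number
$K_*=J^{O(1)}$ with two properties.
\begin{enumerate}[label=(\alph*),nosep]
\item For $\varepsilon\le1/K_*$, every $\varepsilon$-sparse solution of $\cS^*$ is the image
under $\Pi$ of a $K_*\varepsilon$-sparse solution of the bundles.
\item A subtuple $y^\tau$ of the output of $\Pi$ equals $\Psi\tau$, where
$\tau=(\tau_\theta)_\theta$. Here $\Psi$ is a left operator of size at most $K_*$ that kills
no nonzero $(1/K_*)$-sparse tuple.
\end{enumerate}
Let $\cS$ consist of $\cG$, the system $\cS^*$, and the left constraints $y^\tau=\Psi\tau$. Its
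volume is $O(\Theta)$ and its size is $J^{O(1)}$. The PCP proof is the proof of
Theorem~\ref{thm:core} for $\cS$. It has $O(\Theta N)=O(n\log n/J)$ bits. The edge labels of
the bundles are not part of it.

\emph{The verifier.} Define $\tau^\circ$ from the planes $\hat\tau$ of the proof by copying,
in each pair of each bundle, the value at the first point to the second. By
Theorem~\ref{thm:bundles}(3), it extends to an exact solution $F^\circ$ of the bundles. Each
symbol of $F^\circ$ costs at most one query. Let $Q_g$ be the conjunction of
\[
 \Test_g,\qquad \hat\tau(g)=\tau^\circ(g),\qquad \hat y(g)=(\Pi F^\circ)(g).
\]
The last value depends on $O(\Theta J)$ planes at $K^\ell$ positions. Hence $Q_g$ reads
$J^{O(1)}$ bits.

\emph{Completeness.} Take a common solution of $\cG$ and the bundles, and let $F$ be its
restriction to the bundles. Setting $y=\Pi F$ gives a solution of $\cS$. Its proof has
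$F^\circ=F$, so it satisfies every $Q_g$.

\emph{Soundness.} Suppose that at most a fraction $\varepsilon=J^{-C'}$ of the $Q_g$ fail,
where $C'$ is a large constant. Theorem~\ref{thm:core} gives a solution of $\cS$, with parts
$\tau$ and $y$, such that $\tau-\tau^\circ$ and $y-\Pi F^\circ$ are $O(\varepsilon)$-sparse.
The second difference solves $\cS^*$. By (a) it equals $\Pi F'$ for an
$O(K_*\varepsilon)$-sparse solution $F'$ of the bundles.

Then $F=F^\circ+F'$ solves the bundles, and $\Pi F=y$. Let $\tau^F$ be its terminal planes. We
have $\Psi\tau^F=y^\tau=\Psi\tau$, and $\tau^F-\tau$ is $O(K_*\varepsilon)$-sparse. By (b),
$\tau^F=\tau$. Thus $\cG$ and the bundles have a common solution, and the circuit is
satisfiable.

For an unsatisfiable circuit, more than a fraction $\varepsilon$ of the $Q_g$ therefore fail.
Identify $G$ with a subset of a binary field of order less than $2N$. The verifier samples
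$O(1/\varepsilon)$ pairwise independent field elements, using $O(\log n)$ random bits, and
checks $Q_g$ for those that lie in $G$. By Chebyshev's inequality it rejects with probability
at least $1/2$. All systems, masks and honest proofs are obtained by routing and linear
algebra in time polynomial in $n$.
\end{proof}

\section*{AI Disclosure}
This paper was written by an AI model, Claude. Its proofs have not been independently checked.

\end{document}
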